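# Asynchronous Massive Access Using OFDMA Without Successive Cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An access point must learn which of $N$ devices have transmitted and which of $S$ messages each has sent. At most $K$ devices are active, with unknown gains and unknown delays of up to $M$ samples. Chen, Liu, Guo, and Wornell proved that orthogonal frequency-division multiple access (OFDMA) solves this problem with a short code and a fast receiver. Their proof analyzes successive cancellation on a random hypergraph. This paper gives a short proof of their main theorem in which nothing is cancelled and no delay is estimated. Each device repeats one packet $O(\log K)$ times on random subcarriers, and a constellation of about $K^{1/4}$ points pays for the repetitions. The codelength is $O((K+M)\log(NS))$, and the receiver uses $O(K\log K\log(NS))$ operations. No upper bound on the gains is needed.

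## I. Introduction

In massive access, a few devices from a very large population send short messages over a shared channel without coordination. The receiver has no time to test every device, and it does not know exactly when each signal arrives. Chen, Liu, Guo, and Wornell [1] addressed both difficulties with sparse OFDMA. A delay does not move a tone to another subcarrier, so a device that has a subcarrier to itself can be decoded without knowledge of its delay.

The hard part of their proof concerns devices that collide. The simplest remedy is to transmit $O(\log K)$ times on fresh random subcarriers, but this appears to multiply the codelength by $\log K$. We show that it need not. A discrete Fourier transform (DFT) over order $K$ samples gives an isolated tone a signal-to-noise ratio (SNR) of order $K$. One symbol can therefore carry order $\log K$ bits, whereas it carries one coded bit in [1]. The packets shrink by the same factor by which they are repeated.

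### A. Related Work

The receiver of [1] decodes a device, estimates its delay and gain, subtracts its signal, and continues. The analysis uses two theorems on the components of random hypergraphs, a recursion for the accumulated estimation error, the Hanson–Wright inequality, and a correlation bound for the delays. Liu and Guo [2] extend this argument to analog delays. From [1] we keep the cyclic prefix and the packet format, which is a pilot followed by an error-correcting codeword on a random tone.

Our other ingredients come from sparse recovery and group testing. Repeated hashing followed by decoding of isolated items appears in [3]–[5]. Li *et al.* [6] note that repetition gives full support recovery for continuous amplitudes, at the cost of a factor $\log K$. Producing a short candidate list and then checking it is the approach of [3] and [7]. Our check is a vote over hashed locations, as in Count Sketch [8] and the tolerance test for neighbor discovery in [9]. Indyk, Price, and Woodruff [10] read many bits of an index from the ratio of two measurements at high SNR. What we add is the observation that the DFT gain already present in [1] lets these familiar steps reach its bounds directly.

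### B. Contributions

1. We prove the synchronous and asynchronous theorems of [1] together, from one counting bound and one Gaussian tail bound. The only imported result is the existence of good linear-time decodable binary codes [11]. A code of this kind is also used in [1].
2. The bounds improve slightly. The terms due to delay estimation disappear, and the received amplitudes may be arbitrarily large.

### C. Paper Organization and Notations

Section II states the model and the theorem. Sections III and IV describe the transmitter and the receiver, Section V gives the proof, and Section VI concludes. Logarithms are to base 2, and $\iota^2=-1$. Constants in $O(\cdot)$ are absolute.

## II. System Model and Main Results

We use the model of [1]. Each of $N$ devices has at most $S$ messages. The active devices form a set $\mathcal K$ with $|\mathcal K|\le K$. Device $k\in\mathcal K$ sends a codeword $(s_{k,0},\dots,s_{k,L-1})$, extended by zeros, and the receiver observes

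$$
x_i=\sum_{k\in\mathcal K}a_k\,s_{k,i-m_k}+w_i. \tag{1}
$$

The gains $a_k\in\mathbb C$ and delays $m_k\in\{0,\dots,M\}$ are unknown. The $w_i$ are independent $\mathcal{CN}(0,2\sigma^2)$ variables.

As in the proof in [1], the code is drawn at random in advance and is known to the receiver. The active set, messages, gains, and delays are arbitrary but fixed, and probabilities refer to the code and the noise. Neither proof shows that a single draw serves all such configurations at once. Under any prior on the configurations, averaging gives a deterministic code with the same error bound. We count comparisons and table reads as operations.

**Theorem 1.** *There are absolute constants $\alpha_0,\alpha_1$ for which the following holds. For all $a,\sigma,\epsilon>0$ there is a $K_0$ such that, for all $N\ge K\ge K_0$, $S\ge1$, and $M\ge0$, there is a code with $|s_{k,i}|\le1$ and length*

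$$
L\le\alpha_0(K+M)\log(NS) \tag{2}
$$

*with this guarantee. If at most $K$ devices transmit and each has $|a_k|\ge a$, then with probability at least $1-\epsilon$ the receiver outputs exactly their identities and messages. It uses fewer than*

$$
\alpha_1K\log K\,\log(NS) \tag{3}
$$

*arithmetic operations.*

The main theorem of [1] (Theorem 2 there) assumes in addition that $|a_k|\le\bar a$. It asserts a length of at most

$$
\alpha_0\big((K+M)\log(NSK)+K\log(M+1)\big)
$$

and an operation count below

$$
\alpha_1\big(K\log K\log(NSK)+KM^2+K^2M\log(KM+1)\big).
$$

Both bounds follow from (2) and (3). The case $M=0$ gives the synchronous theorem of [1] (Theorem 1 there). The transmit power is no greater than in [1], where each device sends a sum of at least three unit tones.

## III. Sparse OFDMA Signaling

The scheme has $B$ subcarriers, $R$ rounds, and $q=2^d$ signal levels. Their values are fixed in Section V-A.

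### A. Packets

Let $\ell$ be the least multiple of $d$ that is at least $\lceil\log N\rceil+\lceil\log S\rceil$. The *label* $u_k\in\{0,1\}^\ell$ of an active device $k$ consists of its identity and message in binary, padded with zeros. Distinct devices have distinct labels. We protect labels with the following standard code.

**Lemma 1** (Spielman [11]). *There are an absolute integer $c\ge1$ and an absolute constant $\rho>0$ such that, for every $\ell$, there are maps $E:\{0,1\}^\ell\to\{0,1\}^{c\ell}$ and $D:\{0,1\}^{c\ell}\to\{0,1\}^\ell$ with two properties. The map $D$ is computable in $O(\ell)$ operations, and $D(z)=u$ whenever $z$ differs from $E(u)$ in at most $\rho c\ell$ positions.*

Zero padding extends the codes of [11] to every $\ell$. On other inputs, the decoder is stopped at its time limit and returns a default word.

Cut $E(u)$ into $n=c\ell/d$ blocks of $d$ bits, and read the blocks as integers $v_1,\dots,v_n\in\{0,\dots,q-1\}$. The *packet* of $u$ is

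$$
g^0(u)=1,\qquad g^j(u)=v_j/q\quad(1\le j\le n).
$$

The first entry is the pilot.

### B. Transmission

The random part of the code is a table of independent uniform subcarriers $h_r(u)\in\{0,\dots,B-1\}$, one for each round $r$ and each $u\in\{0,1\}^\ell$. A round consists of $n+1$ OFDM symbols. In symbol $j$ of round $r$, the device with label $u$ sends

$$
g^j(u)\,e^{\iota2\pi h_r(u)i/B},\qquad i=0,\dots,B+M-1.
$$

Every sample has modulus at most 1, and $L=R(n+1)(B+M)$.

The receiver takes the last $B$ samples of each OFDM symbol and applies the DFT, normalized by $1/B$. To the $i$-th of these samples, $0\le i<B$, device $k$ contributes its sample number $M+i-m_k$. This index lies in $\{0,\dots,B+M-1\}$, so it belongs to the same OFDM symbol. The output on subcarrier $b$ in symbol $j$ of round $r$ is therefore

$$
Y^j_{r,b}=\sum_{k\in\mathcal K:\;h_r(u_k)=b}A_{k,b}\,g^j(u_k)+W^j_{r,b}, \tag{4}
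$$

where $A_{k,b}=a_ke^{\iota2\pi b(M-m_k)/B}$ and $W^j_{r,b}\sim\mathcal{CN}(0,2\sigma^2/B)$. The delay affects only the phase of $A_{k,b}$, and $|A_{k,b}|\ge a$.

## IV. Device Identification and Message Decoding

The receiver decodes the strongest subcarriers as if there were no collisions. It then removes false labels by a vote.

**Algorithm 1.**

1. Compute all $Y^j_{r,b}$ by the fast Fourier transform (FFT).
2. For each round $r$, let $\mathcal S_r$ consist of the $K$ subcarriers with the largest $|Y^0_{r,b}|$.
3. For each $r$ and each $b\in\mathcal S_r$, round the $n$ numbers $\operatorname{Re}(Y^j_{r,b}/Y^0_{r,b})$, $1\le j\le n$, to the nearest levels in $\{0,1/q,\dots,(q-1)/q\}$. Convert the levels to $c\ell$ bits, apply $D$, and add the result to a set $\mathcal L$.
4. Output every $u\in\mathcal L$ such that $h_r(u)\in\mathcal S_r$ in at least $R/2$ rounds.

Ties and zero denominators have probability zero. Note that $|\mathcal L|\le KR$ and that Steps 1–3 do not read the table $h$.

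## V. Proof of Theorem 1

### A. Key Parameters and Propositions

Let $K\ge2$. Let $B$ be the power of two with $16K\le B<32K$, and set

$$
d=\lceil\tfrac14\log K\rceil,\qquad R=12d.
$$

Then $q<2K^{1/4}$ and $2^{-R}\le K^{-3}$. Since $K\le N$, we also have $d\le\ell=O(\log(NS))$. The number of OFDM symbols is

$$
R(n+1)=12(c\ell+d)=O(\log(NS)), \tag{5}
$$

which proves (2).

An active device is *alone* in a round if no other active device uses its subcarrier in that round. Three propositions deal with collisions, false alarms, and noise.

**Proposition 1.** *Except with probability at most $K^{-2}$, every active device is alone in more than $R/2$ rounds.*

**Proposition 2.** *Except with probability at most $RK^{-2}$, every label output by Algorithm 1 was transmitted.*

**Proposition 3.** *Let $p=\exp\big(-2a^2\sqrt K/(25\sigma^2)\big)$. Except with probability at most $(1+1/\rho)RBp$, the following holds. Whenever a device $k$ is alone on subcarrier $b$ in round $r$, we have $b\in\mathcal S_r$, and Step 3 returns $u_k$ from $(r,b)$.*

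Suppose all three conclusions hold. By Propositions 1 and 3, every transmitted label enters $\mathcal L$ and passes Step 4. By Proposition 2, nothing else is output. Hence the error probability is at most

$$
(R+1)K^{-2}+(1+1/\rho)RBp. \tag{6}
$$

This bound does not involve $N$, $S$, or $M$. It tends to zero as $K\to\infty$, because $R=O(\log K)$ and $B<32K$. Choose $K_0\ge2$ so that (6) is at most $\epsilon$ for all $K\ge K_0$. It remains to prove the propositions and to count operations.

### B. Proof of Propositions 1 and 2

Both follow from one estimate. Fix a set $\mathcal T_r$ of at most $K$ subcarriers for each round, and let the $b_r$ be independent uniform subcarriers. A union bound over sets of $R/2$ rounds gives

$$
\mathsf P\{b_r\in\mathcal T_r\text{ in at least }R/2\text{ rounds}\}
\le\binom{R}{R/2}\Big(\frac KB\Big)^{R/2}
\le2^R16^{-R/2}=2^{-R}\le K^{-3}. \tag{7}
$$

For Proposition 1, fix $k\in\mathcal K$ and condition on the subcarriers of the other active devices. Apply (7) with $b_r=h_r(u_k)$, taking $\mathcal T_r$ to be the set of subcarriers that the others use in round $r$. Then sum over the at most $K$ choices of $k$.

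For Proposition 2, condition on the noise and on the subcarriers of all active devices. These determine the received signal, and hence $\mathcal L$ and every $\mathcal S_r$. If $u\in\mathcal L$ was not transmitted, its table entries $h_r(u)$ are still independent and uniform. By (7) with $\mathcal T_r=\mathcal S_r$, it passes Step 4 with probability at most $K^{-3}$. There are at most $KR$ such labels. ∎

### C. Proof of Proposition 3

Put $\delta=a/(5q)$, and call a noise sample $W^j_{r,b}$ *large* if $|W^j_{r,b}|\ge\delta$. Since $B\ge16K$ and $q^2<4\sqrt K$, a given sample is large with probability

$$
\exp\Big(-\frac{B\delta^2}{2\sigma^2}\Big)=\exp\Big(-\frac{Ba^2}{50q^2\sigma^2}\Big)\le p.
$$

Call a pair $(r,b)$ *noisy* if $W^0_{r,b}$ is large or if more than $\rho n$ of $W^1_{r,b},\dots,W^n_{r,b}$ are large. By Markov's inequality, a given pair is noisy with probability at most $p+p/\rho$. Except with probability at most $(1+1/\rho)RBp$, therefore, no pair is noisy. Assume this, and let device $k$ be alone on $b$ in round $r$.

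By (4), $|Y^0_{r,b}|>a-\delta>\delta$, while the pilot output of every unused subcarrier has modulus below $\delta$. At most $K$ subcarriers are used in round $r$, so $b\in\mathcal S_r$.

Now drop the subscripts $r,b$ and write $g^j=g^j(u_k)\in[0,1]$. By (4), $Y^j=A_{k,b}g^j+W^j$. If $W^j$ is not large, then

$$
\left|\frac{Y^j}{Y^0}-g^j\right|
=\frac{|W^j-g^jW^0|}{|Y^0|}
<\frac{2\delta}{a-\delta}=\frac{2}{5q-1}\le\frac1{2q},
$$

so rounding recovers $g^j$. Thus at most $\rho n$ levels are wrong, and at most $\rho nd=\rho c\ell$ bits are wrong. By Lemma 1, $D$ returns $u_k$. ∎

### D. Complexity

Recall that $B=O(K)$, $R=O(\log K)$, and $R\le12\ell$.

- Step 1 consists of $O(\ell)$ FFTs of length $B$, by (5). The prefix samples are skipped.
- Step 2 sorts $B$ numbers in each of $R$ rounds.
- Step 3 treats $KR$ pairs. Each takes $n$ divisions, $nd=c\ell$ comparisons to find the levels by binary search, and one call to $D$. Radix sort removes duplicates from $\mathcal L$ in $O(KR\ell)$ operations.
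- Step 4 treats at most $KR$ labels. Fetching the table row of a label and checking it against indicator arrays of the sets $\mathcal S_r$ takes $O(\ell+R)$ operations.

Each step costs $O(\ell K\log K)$. This gives (3) and completes the proof of Theorem 1. ∎

## VI. Conclusion

The scaling law of [1] needs only repetition, a constellation matched to the DFT gain, and a majority vote. The proof uses the channel only through (4) and the bound $|A_{k,b}|\ge a$. It therefore also gives the length (2) in the analog-delay model of [2], with no dependence on the dynamic range.

The result is asymptotic, and we have not optimized the constants. At small $K$ and low SNR a large constellation is costly, and we claim no advantage over the finite-length designs simulated in [1].
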